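\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=black}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\flux}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{The density profile of the driven abelian sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

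\begin{abstract}
We find the density at all times, to leading order in $d$, of Bak, Tang, and Wiesenfeld's sandpile driven uniformly on a large $d$-dimensional box. The density climbs to $2d$, twice its stationary value, and stays there before decaying along an explicit curve on the time scale $d^2$. The same factor-of-two overshoot disproves the hockey-stick prediction on all sufficiently spread-out lattices in every dimension, including the plane.
\end{abstract}

\maketitle

\section{Introduction}

Bak, Tang, and Wiesenfeld explained \emph{self-organized criticality} with a picture of sand falling on an empty table \cite{BTW87,BTW88}. The pile grows until it is critical, and from then on it sheds sand as fast as it receives it. In quantitative terms, after $\rho$ grains per site have fallen, the density of the pile should be $\min(\rho,\zeta)$ for some constant $\zeta$. Levine and Silvestri formulated this prediction for activated random walk and named it the \emph{hockey-stick conjecture} \cite[Conjecture~17]{LS24}. Hoffman, Johnson, and Junge proved it in dimension one \cite{HJJ-hockey}, building on their proof of the density conjecture \cite{HJJ-density}; see also \cite{Forien,HJJM}.

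The model that Bak, Tang, and Wiesenfeld actually proposed, the \emph{abelian sandpile}, appears not to obey their prediction. Simulations by Fey, Levine, and Wilson indicate that on $\ZZ^2$ it reaches density $2.125288$, while its stationary density is $2.125$ \cite{FLW-approach,FLW-driving}. They computed the entire density profile on two special families of graphs, the bracelet and the flower, and it is not a hockey stick on either. On Euclidean lattices their evidence was numerical, and the lack of a proof is pointed out in \cite{HJJ-hockey}.

We determine the density profile on $\ZZ^d$ in high dimensions. Its departure from the hockey stick is of the same order as the density itself (see Figure~\ref{fig:profile}).

\begin{figure}
\centering
\begin{tikzpicture}[xscale=1.1,yscale=1.3]
  \draw[->] (0,0)--(4.2,0) node[right] {$\rho/d$};
  \draw[->] (0,0)--(0,2.3) node[above] {$D_\rho/d$};
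  \foreach \x in {1,2,3,4} \draw (\x,0)--(\x,-.05) node[below,font=\small] {$\x$};
  \foreach \y in {1,2} \draw (0,\y)--(-.06,\y) node[left,font=\small] {$\y$};
  \draw[dashed] (1,1)--(4,1);
  \draw[thick,blue] (0,0)--(2,2)--(4,2);
  \begin{scope}[shift={(6,0)},xscale=4]
    \draw[->] (0,0)--(1.05,0) node[right] {$\rho/d^2$};
    \draw[->] (0,0)--(0,2.3) node[above] {$D_\rho/d$};
    \foreach \x in {0.5,1} \draw (\x,0)--(\x,-.05) node[below,font=\small] {$\x$};
    \foreach \y in {1,2} \draw (0,\y)--(-.015,\y) node[left,font=\small] {$\y$};
    \draw[dashed] (0,1)--(1,1);
    \draw[thick,blue] plot coordinates {(0,2) (.0025,1.864) (.01,1.755) (.025,1.644) (.05,1.533) (.1,1.396) (.15,1.305) (.2,1.238) (.3,1.145) (.4,1.088) (.5,1.054) (.75,1.016) (1,1.005)};
  \end{scope}
\end{tikzpicture}
\caption{\textbf{The limiting density profile on the time scales $d$ and $d^2$.} The solid curves are those of Corollary~\ref{cor:limits}. The dashed line marks the stationary density, at which a hockey stick would level off.}
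\label{fig:profile}
\end{figure}

We consider two families of lattices with vertex set $\ZZ^d$. In each, $x\sim y$ if $y-x\in S$. The \emph{nearest-neighbor} lattice has $S=\{\pm e_1,\dots,\pm e_d\}$, and the \emph{spread-out} lattice of range $M$ has $S=\{z:0<\norm{z}_\infty\leq M\}$. We write $N=\abs{S}$ for the degree, and we set $M=1$ in the nearest-neighbor case.

Let $V=\{1,\dots,L\}^d$ and $n=L^d$. A site of $V$ holding at least $N$ grains \emph{topples} by sending one grain to each neighbor, and grains that leave $V$ are lost. Every configuration $\eta\colon V\to\ZZ_{\geq0}$ topples to a unique stable configuration $\eta^\circ$ \cite{Dhar}. We write $\abs{\eta}$ for the number of grains in $\eta$.

As in \cite{FLW-approach}, the \emph{driven sandpile} starts empty, receives grains at rate one at each site, and is stabilized after each arrival. By the abelian property its state at time $\rho$ is $X^\circ$, where the $X(x)$ are independent Poisson variables with mean $\rho$. Its \emph{density} is
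\[
  D_\rho=\abs{X^\circ}/n.
\]
An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $L\to\infty$, with the lattice and $\rho$ fixed. Thus we always take the infinite-volume limit first. Define
\begin{equation}\label{eq:h}
  h(\rho)=\max_{c\in\ZZ}\E\bigl[(X(x)+c)\bmod N\bigr],
\end{equation}
where residues are taken in $\{0,\dots,N-1\}$.

\begin{thm}\label{thm:profile}
There is an absolute constant $C$ such that on the nearest-neighbor lattice, for every $d\geq2$ and every $\rho>0$,
\[
  \abs[\big]{D_\rho-\min\bigl(\rho,h(\rho)\bigr)}\leq Cd^{4/5}\log d\quad\text{w.h.p.}
\]
\end{thm}

To read off the shape of the profile, let $Z$ be a standard Gaussian, write $\{\cdot\}$ for the fractional part, and set
\[
  \Phi(\beta)=2\max_{c\in[0,1]}\E\bigl\{c+\tfrac12\sqrt\beta\,Z\bigr\}
  =1+\frac2\pi\max_{c\in[0,1]}\sum_{k\geq1}\frac{\sin(2\pi kc)}{k}e^{-\pi^2k^2\beta/2}.
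\]
This function decreases strictly from $2$ to $1$ as $\beta$ runs over $(0,\infty)$.

\begin{cor}\label{cor:limits}
Let $\rho=\rho(d)$ and $\epsilon>0$. On the nearest-neighbor lattice, for all large $d$, the ratio $D_\rho/d$ is w.h.p.\ within $\epsilon$ of
\[
\begin{cases}
  \min(\alpha,2)&\text{if $\rho/d\to\alpha\in(0,\infty]$ and $\rho/d^2\to0$,}\\
  \Phi(\beta)&\text{if $\rho/d^2\to\beta\in(0,\infty)$,}\\
  1&\text{if $\rho/d^2\to\infty$.}
\end{cases}
\]
\end{cor}

The pile loses almost no sand on its way up. This part of the picture requires only a large degree, and so it also holds in low dimensions.

\begin{thm}\label{thm:overshoot}
There are absolute constants $N_0$ and $C$ such that the following hold on every nearest-neighbor or spread-out lattice of degree $N\geq N_0$, in any dimension.
\begin{enumerate}[(a)]
\item If $0<\rho\leq N-3N^{4/5}$, then $D_\rho\geq\rho-e^{-N^{1/4}}$ w.h.p.\label{i:up}
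\item If $\rho\geq N^2\log N$, then $\abs{D_\rho-N/2}\leq CN^{4/5}\log N$ w.h.p. The same bound holds for the density of the stationary state.\label{i:down}
\end{enumerate}
In particular, on all but finitely many of these lattices, there is no constant $\zeta$ such that $D_\rho\to\min(\rho,\zeta)$ in probability for all $\rho$.
\end{thm}

Past its peak, even the leading order of the profile depends on the boundary conditions. The \emph{diagonal cylinder} is the set $\{x\in\ZZ^d:1\leq x_1+\dots+x_d\leq L\}$ with nearest-neighbor edges, taken modulo translation by $Lz$ for all $z\in\ZZ^d$ with coordinate sum zero. It has $L^d$ sites and loses sand at its two ends. At time $5d/2$ the box has density $(2-o(1))d$, but the cylinder does not.

\begin{prop}\label{prop:tilted}
There is an absolute constant $c_0>0$ such that for all large $d$, the driven sandpile on the diagonal cylinder satisfies $D_{5d/2}\leq(2-c_0)d$ w.h.p.
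\end{prop}

The closest precedent for these results is on the complete graph $K_N$. There the fixed-energy sandpile has threshold density $N-O(\sqrt{N\log N})$ and the stationary density is about $N/2$ \cite{FLW-approach}. The time scale $N^2$ appears in the mixing time on $K_N$ found by Jerison, Levine, and Pike \cite{JLP}. The stationary heights on $\ZZ^d$ for large $d$ were analyzed by J\'arai and Sun \cite{JS}, and Bou-Rabee proved a scaling limit for random sandpiles in fixed dimension \cite{BR}.

Our results do not cover the nearest-neighbor lattice in low dimensions, and we have not computed $N_0$. They also do not locate the fixed-energy threshold of $\ZZ^d$, since they show that the loss of sand is small rather than zero.

The theorems follow from two propositions. Let $\rho_*=N^2\log N$, and let $\Loss(\eta)=\abs{\eta}-\abs{\eta^\circ}$ be the number of grains lost in stabilizing $\eta$.

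\begin{prop}\label{prop:loss}
The following hold for all sufficiently large $N$.
\begin{enumerate}[(a)]
\item In both families of lattices, if $0<\rho\leq N-3N^{4/5}$, then $\Loss(X)\leq\frac12e^{-N^{1/4}}n$ w.h.p.\label{i:loss.a}
\item On the nearest-neighbor lattice, if $0<\rho\leq\rho_*$, then\label{i:loss.b}
\[
  \Loss(X)\leq\bigl((\rho-h(\rho))_++3N^{4/5}\bigr)n\quad\text{w.h.p.}
\]
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:upper}
There is an absolute constant $C$ such that in both families of lattices, for all sufficiently large $N$ and all $0<\rho\leq\rho_*$,
\[
  \abs[\big]{(\sigma+X)^\circ}\leq\bigl(h(\rho)+CN^{4/5}\log N\bigr)n\quad\text{w.h.p.,}
\]
uniformly over deterministic configurations $\sigma$.
\end{prop}

The main difficulty in Proposition~\ref{prop:loss} is the order of limits. Most sites are stable when $\rho$ is a little below $N$, but as $L\to\infty$ the box contains overloaded regions of every size. Their avalanches need not stay local: Fey, Levine, and Peres showed that an arbitrarily sparse sprinkling of grains on the background $2d-2$ cannot be stabilized on $\ZZ^d$ \cite[Proposition~1.4]{FLP}. We make no attempt to confine these avalanches. Instead we absorb all overloaded sites at once with a single concave integer-valued function that has a corner at each of them. This function is the tropicalization of a polynomial with prescribed zeros. Counting parameters shows that overloaded sites of density $\theta^d$ can be absorbed with slopes of size $\theta L$, and this costs little sand when $\theta$ is small.

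Tropical curves through given points arise in sandpiles in the work of Kalinin and Shkolnikov \cite{KS}, following Caracciolo, Paoletti, and Sportiello \cite{CPS}. The growth of their degree with the number of points is studied in \cite{KP,KLSS}, and the relation between multiplicity and lattice width in \cite{Kalinin}. These sandpile results concern perturbations of the maximal stable state. We use the tropical function only as an upper bound, which lets us apply it to a random background.

Proposition~\ref{prop:upper} explains the formula \eqref{eq:h}. Modulo $N$, the final height at $x$ equals the initial height plus the number of grains received from neighbors. We show that the field of received grains has too little entropy to adapt to the individual values $X(x)$. It can then do no better than the best constant shift.

Section~\ref{sec:main} derives the theorems and the corollary from the two propositions, which are proved in Sections~\ref{sec:loss} and~\ref{sec:upper}. Section~\ref{sec:tilted} treats the diagonal cylinder. Notation and standard facts are collected in the appendix.

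\section{Proofs of the main results}\label{sec:main}

We begin with the bounds
\begin{equation}\label{eq:h.late}
  \tfrac12(N-1)\leq h(\rho)\leq\tfrac12N\qquad\text{for $\rho\geq\rho_*$ and $N$ large.}
\end{equation}
The first follows by averaging over $c$ in \eqref{eq:h}. For the second, if $k\not\equiv0\pmod N$, then
\begin{equation}\label{eq:char}
  \abs[\big]{\E e^{2\pi ikX(x)/N}}=e^{-\rho(1-\cos(2\pi k/N))}\leq e^{-8\rho/N^2}.
\end{equation}
Hence when $\rho\geq\rho_*$, each residue of $X(x)$ has probability within $N^{-8}$ of $1/N$.

\begin{proof}[Proof of Theorem~\ref{thm:overshoot}]
Part~\ref{i:up} follows from Proposition~\ref{prop:loss}\ref{i:loss.a}, since $\abs{X}/n\to\rho$ in probability.

For part~\ref{i:down}, let $\rho\geq\rho_*$ and let $\sigma$ be any configuration independent of $X$. Write $X=X'+X''$, where $X'$ and $X''$ are independent Poisson fields with means $\rho_*$ and $\rho-\rho_*$. We condition on $\sigma+X''$ and apply Proposition~\ref{prop:upper} and \eqref{eq:h.late} to get
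\[
  \abs{(\sigma+X)^\circ}\leq\bigl(N/2+CN^{4/5}\log N\bigr)n\quad\text{w.h.p.}
\]
In the other direction, every site with $X(x)\geq N$ topples, and $\P(X(x)\geq N)\geq1-1/N$ by Chebyshev's inequality. The box has $(1+o(1))Nn/2$ edges, so Lemma~\ref{lem:edges} and the law of large numbers give $\abs{(\sigma+X)^\circ}\geq(N/2-2)n$ w.h.p. Taking $\sigma=0$ proves the claim about $D_\rho$. If $\sigma$ is stationary, then so is $(\sigma+X)^\circ$, which proves the other claim.

For large $N$, parts~\ref{i:up} and~\ref{i:down} give w.h.p.\ a density above $0.9N$ at one time and below $0.6N$ at a later time. This rules out every nondecreasing limiting profile.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Both $D_\rho$ and $\min(\rho,h(\rho))$ lie in $[0,2d]$, so by increasing $C$ we may assume that $d$ is large. For $\rho\geq\rho_*$, combine Theorem~\ref{thm:overshoot}\ref{i:down} with \eqref{eq:h.late}. For $\rho\leq\rho_*$, the upper bound follows from Proposition~\ref{prop:upper} and the inequality $D_\rho\leq\abs{X}/n$. The lower bound follows from Proposition~\ref{prop:loss}\ref{i:loss.b}, because $\rho-(\rho-h(\rho))_+=\min(\rho,h(\rho))$.
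\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limits}]
We need only the asymptotics of $h(\rho)/N=\max_{c\in\ZZ}\E\{(X(x)+c)/N\}$, where $N=2d$.

If $\rho/d^2\to0$, then $(X(x)-\rho)/N\to0$ in probability. Choosing $c$ so that $\{(\rho+c)/N\}$ is near any given number less than $1$ shows that $h(\rho)/N\to1$.

If $\rho/d^2\to\beta$, then $(X(x)-\rho)/N$ converges in law to $\frac12\sqrt\beta Z$. The limit has a density, so the expected fractional parts converge along every convergent sequence of shifts. Thus $h(\rho)/N\to\Phi(\beta)/2$.

If $\rho/d^2\to\infty$, then $\{X(x)/N\}$ converges in law to a uniform variable by \eqref{eq:char}. The same reasoning gives $h(\rho)/N\to1/2$.
\end{proof}

The conjecture in \cite{LS24} is phrased in terms of exactly $\ceil{\rho n}$ uniformly placed grains. For any $\epsilon\in(0,\rho)$, that configuration can be coupled to lie w.h.p.\ between Poisson fields with means $\rho\pm\epsilon$. Since $\Loss$ is increasing and $h$ is continuous, Theorem~\ref{thm:profile} and the last assertion of Theorem~\ref{thm:overshoot} hold for this version of the driving as well.

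\section{Proof of Proposition~\ref{prop:loss}}\label{sec:loss}

By the least-action principle (Lemma~\ref{lem:lap}), any nonnegative integer-valued $f$ with $X+\Delta f\leq N-1$ on $V$ is an upper bound on the odometer. We construct such a function as a sum
\[
  f=U+g+v.
\]
The deterministic function $U$ removes $m$ grains from every site, where $m$ is roughly $(\rho-h(\rho))_+$. The local function $g$ then stabilizes all sites outside a very sparse set, and the concave function $v$ removes what is left. We start with $v$.

\begin{lemma}\label{lem:tropical}
Let $\xi\colon V\to\ZZ_{\geq0}$, and let $q$ be a positive integer such that
\begin{equation}\label{eq:count}
  \sum_{x\in V}\binom{\xi(x)+d-1}{d}<q^d.
\end{equation}
Then there are a nonempty set $A\subseteq\{0,\dots,q-1\}^d$ and integers $(c_a)_{a\in A}$ such that the function $v(x)=\min_{a\in A}(c_a+a\cdot x)$ satisfies $\Delta v\leq-\xi$ on $V$.
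\end{lemma}

\begin{proof}
Consider polynomials $P(y)=\sum_aC_ay^a$ in $d$ variables, with exponents $a\in\{0,\dots,q-1\}^d$ and coefficients in the field $\QQ(t)$. For $x\in V$, put
\[
  P_x(y)=P(t^{x_1}y_1,\dots,t^{x_d}y_d)=\sum_aC_at^{a\cdot x}y^a.
\]
We require all partial derivatives of $P_x$ of order less than $\xi(x)$ to vanish at $y=(1,\dots,1)$. This imposes $\binom{\xi(x)+d-1}{d}$ homogeneous linear conditions on the $q^d$ coefficients. By \eqref{eq:count}, some nonzero $P$ meets the conditions for all $x\in V$. After clearing denominators, we may assume that $C_a\in\QQ[t]$. Let $A=\{a:C_a\neq0\}$, and let $c_a$ be the order of vanishing of $C_a$ at $t=0$.

Fix $x\in V$, and let $A_x$ be the set of $a\in A$ attaining the minimum in $v(x)$. The coefficients of $t^{-v(x)}P_x$ lie in $\QQ[t]$. Setting $t=0$ gives a nonzero polynomial $R\in\QQ[y]$ whose set of exponents is exactly $A_x$. This substitution commutes with differentiation in $y$, so $R$ vanishes to order at least $\xi(x)$ at $(1,\dots,1)$.

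Let $l_i$ and $r_i$ be the least and greatest values of $a_i$ over $A_x$. Then $R(y)/y^l$ is a nonzero polynomial of total degree at most $\sum_i(r_i-l_i)$, and it vanishes to the same order as $R$ at $(1,\dots,1)$. The order of a zero is at most the total degree, and hence
\[
  \sum_{i=1}^d(r_i-l_i)\geq\xi(x).
\]
Using the elements of $A_x$ as candidates in the minimum, we have $v(x+e_i)\leq v(x)+l_i$ and $v(x-e_i)\leq v(x)-r_i$. Thus the pairs $\pm e_i$ contribute at most $-\xi(x)$ in total to $\Delta v(x)$. Every other pair $\pm z\in S$ contributes at most $0$, since $v$ is concave.
\end{proof}

The next lemma converts this into a bound on the loss. Extend $X$ to an i.i.d.\ field on $\ZZ^d$. We call a random field \emph{local} if its value at $x$ is a fixed function of $(X(x+y))_{y\in F}$ for some finite set $F$. For $f$ vanishing off $V$, its \emph{flux} is $\flux(f)=-\sum_{x\in V}\Delta f(x)$.

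\begin{lemma}\label{lem:comparison}
Let $m\in\ZZ_{\geq0}$ and $\theta\in(0,1)$. Suppose that $g$ and $\xi$ are local fields with values in $\ZZ_{\geq0}$ such that
\begin{equation}\label{eq:hyp}
  X+\Delta g\leq N-1+m+\xi,\qquad\E g(0)^d<\infty,\qquad\E\binom{\xi(0)+d-1}{d}<\theta^d.
\end{equation}
For each large $L$, let $U\colon\ZZ^d\to\ZZ_{\geq0}$ vanish off $V$ and satisfy $\Delta U\leq-m$ on $V$. Then
\[
  \Loss(X)\leq\flux(U)+15d^2M^2(N+\rho)\sqrt\theta\,n\quad\text{w.h.p.}
\]
\end{lemma}

\begin{proof}
By the ergodic theorem, \eqref{eq:count} holds w.h.p.\ with $q=\ceil{\theta L}$. Let $v$ be given by Lemma~\ref{lem:tropical}, shifted so that its minimum over $V^+=\{1-M,\dots,L+M\}^d$ is zero. It changes by at most $q-1\leq\theta L$ under each unit step, so $0\leq v\leq2d\theta L^2$ on $V^+$ for large $L$. The moment condition on $g$ gives $\max_Vg\leq L$ w.h.p. Since $X+\Delta(U+g+v)\leq N-1$ on $V$, Lemma~\ref{lem:lap} shows that the odometer $u$ of $X$ satisfies
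\begin{equation}\label{eq:odometer}
  u\leq U+H\text{ on $V$ w.h.p.,}\qquad\text{where }H=3d\theta L^2.
\end{equation}

To pass from \eqref{eq:odometer} to the loss, we use a test function. Let $\ell=\sqrt\theta L$ and
\[
  \psi(x)=\min\Bigl(1,\ \min_i\frac{x_i+M-1}{\ell},\ \min_i\frac{L+M-x_i}{\ell}\Bigr),\qquad\varphi=\psi\1_V.
\]
The function $\psi$ is concave and is nonnegative on $V^+$, so $\Delta\varphi\leq\Delta\psi\leq0$ on $V$. At most $2dML^{d-1}$ sites of $V$ have a neighbor outside $V$, and $\varphi\leq2M/\ell$ at each of them. By \eqref{eq:flux},
\[
  \flux(\varphi)\leq4dM^2NL^{d-1}/\ell.
\]
Now $X-X^\circ=-\Delta u$ on $V$, and $X^\circ\geq0$. With all sums taken over $V$,
\[
  \Loss(X)\leq\sum_x\varphi(x)\bigl(-\Delta u(x)\bigr)+\sum_{x:\,\varphi(x)<1}X(x).
\]
The second sum has at most $2d\sqrt\theta\,n$ terms, so it is at most $3d\rho\sqrt\theta\,n$ w.h.p. For the first, we sum by parts, apply \eqref{eq:odometer}, and sum by parts again:
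\[
  \sum\varphi\,(-\Delta u)=\sum(-\Delta\varphi)\,u\leq\sum\varphi\,(-\Delta U)+H\flux(\varphi)\leq\flux(U)+12d^2M^2N\sqrt\theta\,n.
\]
The last step uses $\varphi\leq1$ and $-\Delta U\geq0$.
\end{proof}

On the nearest-neighbor lattice, Lemma~\ref{lem:comparison} is useful only when the defects $\xi$ have probability well below $d^{-d}$. Unstable sites of $X$ are far more common than this, and the job of $g$ is to make up the difference. We topple in two rounds, the second of which repairs the first with room to spare. Balogh, Bollob\'as, and Morris used a bounded number of rounds with relaxed thresholds in a similar way for bootstrap percolation on the hypercube \cite{BBM}.

\begin{lemma}\label{lem:local}
Consider the nearest-neighbor lattice with $d$ large, and let $0<\rho\leq\rho_*$. Put
\[
  w=N^{4/5},\qquad m=\max\bigl(0,\ceil{\rho-h(\rho)+w}\bigr),\qquad\theta=e^{-d^{1/3}}.
\]
Then there are local fields $g$ and $\xi$ with values in $\ZZ_{\geq0}$ that satisfy \eqref{eq:hyp}.
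\end{lemma}

\begin{proof}
Let $c\in\{0,\dots,N-1\}$ attain the maximum in \eqref{eq:h}. Define
\begin{align*}
  g_0(x)&=\floor[\Big]{\frac{X(x)+c}{N}},&Y(x)&=\sum_{y\sim x}\bigl(g_0(y)-\E g_0(y)\bigr),\\
  g_1(x)&=\ceil[\Big]{\frac{(Y(x)-w/2)_+}{N}},&G(x)&=\sum_{y\sim x}g_1(y),
\end{align*}
and set $g=g_0+g_1$ and $\xi=G\,\1\{G>w/2\}$. These fields are local and have moments of all orders.

We have $X+c-Ng_0=(X+c)\bmod N$, and therefore $N\E g_0(0)=\rho+c-h(\rho)\leq m+c-w$. It follows that
\begin{align*}
  X+\Delta g-m&=\bigl((X+c)\bmod N\bigr)+\bigl(N\E g_0(0)-m-c\bigr)+(Y-Ng_1)+G\\
  &\leq(N-1)-w+w/2+G\\
  &\leq N-1+\xi.
\end{align*}
It remains to bound the tail of $G(0)$.

The variable $g_0(x)$ is $(X(x)+c)/N$ minus a variable with values in $[0,1)$. By the Cauchy--Schwarz inequality, the Poisson generating function, and Hoeffding's lemma, for $0\leq\mu\leq N/2$ we have
\begin{equation}\label{eq:mgf}
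  \E e^{\mu(g_0(x)-\E g_0(x))}\leq\exp\Bigl(\frac{2\rho\mu^2}{N^2}+\frac{\mu^2}{4}\Bigr)\leq e^{3\mu^2\log N}.
\end{equation}
Let $B$ be a set of neighbors of the origin. Then
\[
  \sum_{y\in B}Y(y)=\sum_z\nu_z\bigl(g_0(z)-\E g_0(z)\bigr),
\]
where $\nu_z$ counts the neighbors of $z$ in $B$. Here $\nu_0=\abs{B}\leq N$ and $\sum_z\nu_z=N\abs{B}$. Two distinct sites have at most two common neighbors, so $\nu_z\leq2$ for $z\neq0$. Hence $\sum_z\nu_z^2\leq3N\abs{B}$. With $\lambda=w/(72N\log N)$, independence and \eqref{eq:mgf} give
\[
  \E\exp\Bigl(\lambda\sum_{y\in B}\bigl(Y(y)-w/4\bigr)\Bigr)\leq\exp\Bigl(\lambda\abs{B}\bigl(9\lambda N\log N-w/4\bigr)\Bigr)=e^{-\lambda w\abs{B}/8}.
\]
Let $W=\sum_{y\sim0}(Y(y)-w/4)_+$, which is the maximum over $B$ of $\sum_{y\in B}(Y(y)-w/4)$. Since $\lambda w=N^{3/5}/(72\log N)$, summing over $B$ yields
\[
  \E e^{\lambda W}\leq\bigl(1+e^{-\lambda w/8}\bigr)^N\leq2.
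\]
If $Y(y)>w/2$, then $g_1(y)\leq1+(Y(y)-w/2)/N\leq\frac4w(Y(y)-w/4)$, and otherwise $g_1(y)=0$. Thus $G(0)\leq4W/w$, and so $\P(G(0)\geq s)\leq2e^{-\lambda ws/4}$. Finally,
\[
  \E\binom{\xi(0)+d-1}{d}\leq\sum_{s>w/2}2^{s+d+1}e^{-\lambda ws/4}\leq2^{d+2}e^{-\lambda w^2/16}.
\]
As $\lambda w^2=N^{7/5}/(72\log N)$, this is less than $e^{-d^{4/3}}=\theta^d$ for large $d$.
\end{proof}

Now we construct $U$. The real-valued solution of $\Delta U=-m$ has flux exactly $mn$. Rounding it to integers could change its Laplacian by order $d$, which we cannot afford. In a high-dimensional box, however, this solution is determined almost entirely by the few coordinates nearest the boundary, and a function of $k$ coordinates can be rounded at a cost of only $2k$. This is the only step that uses the shape of the box in an essential way.

\begin{lemma}\label{lem:torsion}
Consider the nearest-neighbor lattice with $d$ large, and let $m$ be an integer with $0\leq m\leq N^3$. For all large $L$, there is a function $U\colon\ZZ^d\to\ZZ_{\geq0}$ vanishing off $V$ such that $\Delta U\leq-m$ on $V$ and $\flux(U)\leq(m+3d^{4/5})n$.
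\end{lemma}

\begin{proof}
Consider the continuous-time random walk with generator $\Delta$, whose coordinates are independent. Let $\tau_i$ be the first time that the $i$th coordinate is outside $\{1,\dots,L\}$, and let $s_t(j)$ be the probability that $\tau_i>t$ when that coordinate starts at $j$. For nonempty $I\subseteq\{1,\dots,d\}$, put
\[
  T_I(x)=\E_x\min_{i\in I}\tau_i=\int_0^\infty\prod_{i\in I}s_t(x_i)\,dt.
\]
Then $\Delta T_I=-1$ on $V$. Let $k=\ceil{d^{4/5}}$, and define
\[
  U_I=\ceil[\big]{(m+2k)T_I},\qquad U=\min_{1\leq\abs{I}\leq k}U_I.
\]
Since $U_I$ depends only on the coordinates in $I$, rounding increases its Laplacian by at most $2\abs{I}$. Thus $\Delta U_I\leq-m$ on $V$ when $\abs{I}\leq k$, and this inequality passes to the minimum. Taking $I$ to be a singleton shows that $U$ vanishes off $V$.

Let $V_1=\{x\in V:x_1=1\}$. By symmetry and \eqref{eq:flux}, we have $\flux(U)=2d\sum_{x\in V_1}U(x)$. Set
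\[
  \gamma=d^{-1/5}/10,\qquad E=\bigl\{1\leq j\leq L:\min(j,L+1-j)\leq\gamma L\bigr\},
\]
and for $x\in V_1$ let $I(x)=\{1\}\cup\{i\geq2:x_i\in E\}$. The fraction of $x\in V_1$ with $\abs{I(x)}>k$ is at most $\binom dk(2\gamma)^k\leq(e/5)^k$. At these sites we use $I=\{1\}$, for which $T_I(x)=\int_0^\infty s_t(1)\,dt=L/2$. At the other sites we use $I=I(x)$. This gives
\begin{equation}\label{eq:fluxU}
  \flux(U)\leq(m+2k)\Bigl(d(e/5)^kn+2dL^{d-1}\int_0^\infty s_t(1)\,b(t)^{d-1}\,dt\Bigr)+2dL^{d-1},
\end{equation}
where
\[
  b(t)=\frac1L\sum_{j=1}^L\bigl(s_t(j)\1\{j\in E\}+\1\{j\notin E\}\bigr).
\]
Let $a(t)=\frac1L\sum_{j=1}^Ls_t(j)$, so that $a(t)\leq b(t)\leq1$. The function $T_{\{1,\dots,d\}}$ vanishes off $V$ and has flux $n$, which means that
\begin{equation}\label{eq:exact}
  2dL^{d-1}\int_0^\infty s_t(1)\,a(t)^{d-1}\,dt=n.
\end{equation}

We compare $a$ and $b$ before and after time $t_0=L^2/d$, when the displacement of each coordinate has variance $2L^2/d$. For $t\leq t_0$, the difference $b(t)-a(t)$ is at most the probability that a coordinate moves distance $\gamma L$ by time $t_0$. By Donsker's theorem and the reflection principle, this is at most $3e^{-\gamma^2d/4}$ for large $L$. Hence
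\[
  b(t)^{d-1}-a(t)^{d-1}\leq3de^{-d^{3/5}/400}\qquad\text{for $t\leq t_0$.}
\]
Next, every $j\leq L/\sqrt d$ belongs to $E$. By the central limit theorem and the bound $\P(Z\leq-1/\sqrt2)>0.23$, each such $j$ has $1-s_{t_0}(j)\geq0.23$ for large $L$. Thus $b(t_0)\leq1-1/(5\sqrt d)$, and since $b$ is decreasing,
\[
  b(t)^{d-1}\leq e^{-\sqrt d/10}\qquad\text{for $t\geq t_0$.}
\]
Combining these bounds with \eqref{eq:exact} and $\int_0^\infty s_t(1)\,dt=L/2$, we find that the expression in large parentheses in \eqref{eq:fluxU} is at most
\[
  \Bigl(1+d(e/5)^k+3d^2e^{-d^{3/5}/400}+de^{-\sqrt d/10}\Bigr)n\leq(1+N^{-4})n.
\]
Since $m\leq N^3$, we get $\flux(U)\leq(m+2k+1)n\leq(m+3d^{4/5})n$ for large $L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loss}]
First consider the nearest-neighbor lattice, and take $w$, $m$, $\theta$, $g$, and $\xi$ from Lemma~\ref{lem:local}. For large $d$ and $\rho\leq\rho_*$, the error term in Lemma~\ref{lem:comparison} is at most $\frac12e^{-N^{1/4}}n$. With $U$ from Lemma~\ref{lem:torsion}, we obtain w.h.p.
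\[
  \Loss(X)/n\leq m+3d^{4/5}+1\leq(\rho-h(\rho))_++3N^{4/5}.
\]
This is part~\ref{i:loss.b}.

For part~\ref{i:loss.a}, suppose that $\rho\leq N-3w$, and take $c=\ceil{w}+1$ in \eqref{eq:h}. If $X(0)+c\geq N$, then $X(0)\geq\rho+w$. By the Cauchy--Schwarz inequality and \eqref{eq:poisson},
\[
  h(\rho)\geq\rho+c-\E\bigl[(X(0)+c)\1\{X(0)+c\geq N\}\bigr]\geq\rho+c-2Ne^{-N^{3/5}/8}\geq\rho+w.
\]
Thus $m=0$, and we may apply Lemma~\ref{lem:comparison} with $U=0$.

On a spread-out lattice we prove part~\ref{i:loss.a} by taking $m=0$, $U=g=0$, and $\xi=(X-N+1)_+$. Using $\binom{s+d-1}{d}\leq s^d$, the Cauchy--Schwarz inequality, and \eqref{eq:poisson}, we get
\[
  \E\binom{\xi(0)+d-1}{d}\leq\bigl(\E X(0)^{2d}\bigr)^{1/2}\,\P(X(0)\geq N)^{1/2}\leq(N+2d)^de^{-N^{3/5}/8}.
\]
So \eqref{eq:hyp} holds with $\theta=3N\exp(-N^{3/5}/(8d))$. On these lattices $d\leq\log_3(N+1)$ and $M\leq N$. Hence once $N$ exceeds an absolute constant, $\theta<1$ and the error term in Lemma~\ref{lem:comparison} is at most $\frac12e^{-N^{1/4}}n$.
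\end{proof}

\section{Proof of Proposition~\ref{prop:upper}}\label{sec:upper}

Let $Q$ be the transition matrix of simple random walk on the lattice, killed on leaving $V$. It is symmetric, with eigenvalues $\mu_1,\dots,\mu_n\in(-1,1)$. The number of grains that each site receives from its neighbors will be expressed through the matrix $T=Q(I-Q)^{-1}$. When $N$ is large, most eigenvalues of $Q$ are near zero, so $T$ maps a ball onto a thin ellipsoid. The next lemma makes this precise. All norms are Euclidean.

\begin{lemma}\label{lem:net}
Let $N$ be large and $\kappa=N^{-3/10}$. For every $R>0$, the set $\{Tf:\norm{f}\leq R\}$ can be covered by at most $\exp(nN^{-2/5}\log N)$ balls of radius $3\kappa R$.
\end{lemma}

\begin{proof}
Let $p_k$ be the probability that the unkilled walk is at its starting point after $k\geq1$ steps. Conditioning on the first $k-1$ steps gives $p_k\leq1/N$. We also have $p_k\leq k^{-1/2}$. To see this, apply a linear functional that is nonzero on all of $S$, condition on the absolute values of the images of the steps, and use \eqref{eq:LO}. Since $\tr Q^k\leq np_k$,
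\begin{equation}\label{eq:logdet}
  \sum_{j=1}^n\Bigl(\log\frac1{1-\mu_j}-\mu_j\Bigr)=\sum_{k\geq2}\frac{\tr Q^k}{k}\leq n\sum_{k\geq2}\frac{\min(N^{-1},k^{-1/2})}{k}\leq\frac{2\log N+2}{N}\,n.
\end{equation}
Each term of the first sum is nonnegative.

Let $J=\{j:\abs{\mu_j}>\kappa\}$. Then $\abs{J}\leq\kappa^{-2}\tr Q^2\leq nN^{-2/5}$. If $\norm{f}\leq R$, the projection of $Tf$ onto the eigenvectors outside $J$ has norm at most $2\kappa R$. Its projection onto the eigenvectors in $J$ lies in the ellipsoid $\mathcal E$ with semiaxes
\[
  R_j=R\max\bigl(1,(1-\mu_j)^{-1}\bigr),\qquad j\in J.
\]
Take a maximal $\kappa R$-separated subset of $\mathcal E$. The balls of radius $3\kappa R$ about its points cover the required set. Within the span of $\mathcal E$, the balls of radius $\kappa R/2$ about its points have disjoint interiors and lie in $\frac32\mathcal E$. Comparing volumes, the number of points is at most $\prod_{j\in J}(3R_j/\kappa R)$. By \eqref{eq:logdet}, the logarithm of this product is at most
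\[
  \abs{J}\Bigl(\log\frac3\kappa+1\Bigr)+\frac{2\log N+2}{N}\,n\leq nN^{-2/5}\log N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\omega=(\sigma+X)^\circ$, and let $u$ be the odometer. Then $\omega=\sigma+X+NQu-Nu$ on $V$. Since $\omega$ is stable,
\begin{equation}\label{eq:mod}
  \omega(x)=\bigl(X(x)+c(x)\bigr)\bmod N,\qquad\text{where }c=\sigma+NQu\in\ZZ^V.
\end{equation}
Solving for $u$ gives $NQu=T(\sigma+X-\omega)$, and so
\[
  c=\bigl(\sigma+T(\sigma+\rho)\bigr)+T(X-\rho-\omega).
\]
The first term is deterministic. By the law of large numbers, $\norm{X-\rho}^2\leq2\rho n$ w.h.p. On this event, which does not involve $\sigma$, we have
\[
  \norm{X-\rho-\omega}\leq\bigl(\sqrt{2\rho}+N\bigr)\sqrt n\leq2N\sqrt{n\log N}.
\]
Apply Lemma~\ref{lem:net} with $R=2N\sqrt{n\log N}$. Translate the centers of the balls by $\sigma+T(\sigma+\rho)$ and round their coordinates to integers. We obtain a deterministic set $\mathcal C\subseteq\ZZ^V$ with $\abs{\mathcal C}\leq\exp(nN^{-2/5}\log N)$ such that w.h.p.\ some $c'\in\mathcal C$ satisfies
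\begin{equation}\label{eq:close}
  \norm{c-c'}\leq7N^{7/10}\sqrt{n\log N}.
\end{equation}

Let $w=\ceil{N^{4/5}}$. For each fixed $c'\in\mathcal C$, the variables $(X(x)+c'(x)-w)\bmod N$ are independent, lie in $[0,N]$, and have means at most $h(\rho)$. By Hoeffding's inequality,
\begin{equation}\label{eq:hoeffding}
  \sum_{x\in V}\bigl((X(x)+c'(x)-w)\bmod N\bigr)\leq\bigl(h(\rho)+N^{4/5}\log N\bigr)n
\end{equation}
with probability at least $1-\exp(-2nN^{-2/5}\log^2N)$. By a union bound, \eqref{eq:hoeffding} holds w.h.p.\ for all $c'\in\mathcal C$ at once.

Now take $c'$ satisfying \eqref{eq:close}. At most $49nN^{-1/5}\log N$ sites have $\abs{c(x)-c'(x)}>w$, and each holds fewer than $N$ grains. At every other site, $c(x)$ exceeds $c'(x)-w$ by an integer between $0$ and $2w$. Adding $j\geq0$ to an integer raises its residue by at most $j$, so \eqref{eq:mod} gives
\[
  \omega(x)\leq\bigl((X(x)+c'(x)-w)\bmod N\bigr)+2w
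\]
at these sites. Summing over $V$ and using \eqref{eq:hoeffding}, we conclude that
\[
  \abs{\omega}\leq\bigl(h(\rho)+50N^{4/5}\log N+2w\bigr)n\quad\text{w.h.p.}\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:tilted}}\label{sec:tilted}

To have density near $2d$ at time $5d/2$, the pile must lose about $d/2$ grains per site. On the diagonal cylinder this would force most second differences of the odometer to be close to $-1/2$, but they are integers.

\begin{proof}[Proof of Proposition~\ref{prop:tilted}]
In this proof $V$ is the diagonal cylinder, $\rho=5d/2$, norms are taken in $\ell^2(V)$, and $C$ denotes absolute constants. Let $s(x)=x_1+\dots+x_d$, and let $u$ be the odometer. Define $f=u-\frac14s(L+1-s)$ on $V$ and $f=0$ elsewhere. On $V$ we have
\[
  \Delta f=X^\circ-X+d/2=-(2d-X^\circ)-(X-\rho).
\]
Since $0\leq2d-X^\circ\leq2d$, the law of large numbers gives
\begin{equation}\label{eq:tilted}
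  \norm{\Delta f}^2\leq4d(2d-D_\rho)n+4\rho n\quad\text{w.h.p.}
\end{equation}

The positive function $\sin(\pi s/(L+1))$ is the principal Dirichlet eigenfunction of $-\Delta$ on $V$. Its eigenvalue is $2d(1-\cos\frac\pi{L+1})\geq d/L^2$. Therefore $\norm{f}\leq L^2\norm{\Delta f}/d$, and
\[
  \sum_x\sum_{y\sim x}\bigl(f(y)-f(x)\bigr)^2=2\langle f,-\Delta f\rangle\leq2L^2\norm{\Delta f}^2/d.
\]
Let $\chi=\chi_0(s/L)$, where $\chi_0$ is a fixed smooth function with values in $[0,1]$ that is supported in $[\frac18,\frac78]$ and equals $1$ on $[\frac14,\frac34]$. Then $\abs{\chi(y)-\chi(x)}\leq C/L$ for $y\sim x$, and $\abs{\Delta\chi}\leq Cd/L^2$. We apply these bounds and the Cauchy--Schwarz inequality to the identity
\[
  \Delta(\chi f)(x)=\chi(x)\Delta f(x)+\sum_{y\sim x}\bigl(\chi(y)-\chi(x)\bigr)\bigl(f(y)-f(x)\bigr)+f(x)\Delta\chi(x),
\]
and obtain $\norm{\Delta(\chi f)}\leq C\norm{\Delta f}$.

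Write $\partial_if(x)=f(x+e_i)-f(x)$. For large $L$, the function $\chi f$ is supported away from the ends of the cylinder, and summation by parts gives
\[
  \sum_{i,j=1}^d\norm{\partial_i\partial_j(\chi f)}^2=\norm{\Delta(\chi f)}^2\leq C\norm{\Delta f}^2.
\]
At $n/3$ or more sites, $\chi=1$ at all points within distance two. At such sites $\partial_i\partial_j(\chi f)=\partial_i\partial_ju+\frac12$, which has absolute value at least $\frac12$ for all $i$ and $j$. Hence $d^2n/12\leq C\norm{\Delta f}^2$. Together with \eqref{eq:tilted}, this gives $2d-D_\rho\geq d/(48C)-5/2$ w.h.p.
\end{proof}

\appendix

\section{Notation and standard facts}

The \emph{Laplacian} is $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. The \emph{odometer} $u$ of a configuration $\eta$ counts the topplings at each site during stabilization and is zero off $V$. It does not depend on the order of topplings \cite{Dhar}, and $\eta^\circ=\eta+\Delta u$ on $V$. If $f$ vanishes off $V$, then the edges inside $V$ cancel in the definition of the flux, leaving
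\begin{equation}\label{eq:flux}
  \flux(f)=\sum_{x\in V}f(x)\,\#\{y\notin V:y\sim x\}.
\end{equation}
In particular $\Loss(\eta)=\flux(u)$. Since $u$ is increasing in $\eta$, so is $\Loss(\eta)$.

\begin{lemma}[Least-action principle \cite{FLP}]\label{lem:lap}
Let $f$ take values in $\ZZ_{\geq0}$ on $V$ and its neighbors, and suppose that $\eta+\Delta f\leq N-1$ on $V$. Then the odometer of $\eta$ is at most $f$ on $V$.
\end{lemma}

\begin{proof}
Otherwise, consider the first moment when some site $x$ is about to topple for the $(f(x)+1)$st time. Each neighbor $y$ has toppled at most $f(y)$ times. So $x$ holds at most $\eta(x)+\Delta f(x)\leq N-1$ grains and cannot topple.
\end{proof}

\begin{lemma}[see \cite{FMR}]\label{lem:edges}
The number of grains in $\eta^\circ$ is at least the number of edges whose endpoints both topple during the stabilization of $\eta$.
\end{lemma}

\begin{proof}
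On each such edge, the endpoint that finishes toppling first later receives a grain along that edge and keeps it.
\end{proof}

If $X$ is a Poisson variable with mean $\rho\leq N$, then for $0\leq t\leq N$ and all integers $k\geq1$,
\begin{equation}\label{eq:poisson}
  \P(X\geq\rho+t)\leq e^{-t^2/(4N)},\qquad\E X^k\leq(\rho+k)^k.
\end{equation}
The first bound is Bernstein's inequality. The second follows by induction from the identity $\E X^k=\rho\,\E(X+1)^{k-1}$ and Minkowski's inequality.

Finally, Erd\H os's Littlewood--Offord inequality \cite{Erdos} states that if $a_1,\dots,a_k$ are nonzero reals and $\epsilon_1,\dots,\epsilon_k$ are independent uniform signs, then
\begin{equation}\label{eq:LO}
  \P\Bigl(\sum_{i=1}^k\epsilon_ia_i=0\Bigr)\leq2^{-k}\binom{k}{\floor{k/2}}\leq k^{-1/2}.
\end{equation}

\end{document}
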